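\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\title{Generalized Einstein metrics over manifolds of positive Bakry--\'Emery Ricci curvature}
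\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generalized Einstein metrics which are invariant under a free action of a compact Lie group. The orbit space of such a metric has non-negative Bakry--\'Emery Ricci curvature. We prove a converse. Every closed weighted manifold $B$ of positive Bakry--\'Emery Ricci curvature is, after an arbitrarily small perturbation, the orbit space of a generalized Einstein metric on $B\times G$, where $G$ is a product of special unitary groups. In particular, every closed manifold of positive Ricci curvature carries a steady generalized Ricci soliton after multiplication by such a group. The proof rests on a universality property of the Ricci curvature of left-invariant generalized metrics on compact Lie groups.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
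In the generalized geometry of Hitchin \cite{H}, a Riemannian metric $g_M$ and a closed three-form $H$ on a manifold $M$ form a single object, a generalized metric. Its Ricci curvature depends in addition on a divergence operator \cite{G,GSt}, and the generalized Einstein equation asks that this curvature vanish. For the divergence operator of a density $e^{-F}\vol_{g_M}$ the equation reads
\begin{equation}\label{GE:eq}
Ric^{g_M}-\tfrac14H^2+\nabla dF=0,\qquad d^*H+\iota_{\grad F}H=0,
\end{equation}
where $H^2_{ij}=H_{ikl}H_j{}^{kl}$. We call a solution $(g_M,H,F)$ a \emph{generalized Einstein structure} with \emph{dilaton} $F$. These are the equations for the metric and the three-form in the NS--NS sector of supergravity \cite{CSW}. Their solutions are also known as steady gradient generalized Ricci solitons.

The left-invariant theory was developed by Cort\'es and Krusche \cite{CK}, who classified the solutions on three-dimensional Lie groups, and continued in \cite{CFG}. Compact homogeneous solutions beyond bi-invariant metrics were found in \cite{PR1,LW}, see also \cite{FLS}. On a compact simple group, every left-invariant solution with constant dilaton is the standard one \cite{CYCN}. Inhomogeneous compact solutions with $H\neq0$ have been obtained from Hermitian geometry, for instance on $S^3$ and on Hopf surfaces \cite{S1} and on $S^3\times S^3$ \cite{PR2}. Topological restrictions were recently derived in \cite{S2}. All these constructions apply to very special manifolds, and it is natural to ask how rich the class of compact solutions is.

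In this paper we let a left-invariant generalized metric on a compact Lie group $G$ vary over a closed manifold $B$, and we determine which geometries can occur on $B$. A \emph{weighted metric} on $B$ is a pair $(g,f)$ consisting of a Riemannian metric and a function. Its Bakry--\'Emery Ricci curvature is
\[ Ric_f=Ric^g+\nabla df. \]
Suppose that $(g_M,H,F)$ is an invariant generalized Einstein structure on a principal $G$-bundle $M\to B$. Its \emph{quotient} is the weighted metric $(g,f)$ for which $M\to B$ is a Riemannian submersion mapping the measure $e^{-F}\vol_{g_M}$ to $e^{-f}\vol_g$. By (\ref{GE:eq}) and a theorem of Lott \cite{L}, every quotient satisfies $Ric_f\ge0$. Our main result is the following converse.

\begin{thm}\label{main:thm}
Let $(g_0,f_0)$ be a weighted metric of positive Bakry--\'Emery Ricci curvature on a closed manifold $B$. Let $l\in\mathbb N$ and $\epsilon>0$. Then there exist a group $G=\SU(m)^{2k}$ and a $G$-invariant generalized Einstein structure $(g_M,H,F)$ on $M=B\times G$ whose quotient $(g,f)$ satisfies
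\[ \|g-g_0\|_{C^l}+\|f-f_0\|_{C^l}<\epsilon. \]
The class of $H$ is non-zero on every simple factor of $G$, and the submanifolds $B\times\{\mathrm{pt}\}$ are totally geodesic and isometric to $(B,g)$.
\end{thm}

No symmetry, complex structure or non-degeneracy is assumed on $B$. The curvature hypothesis cannot be replaced by any weaker open condition.

\begin{cor}\label{sharp:cor}
Let $B$ be a closed manifold and let $\mathcal Q$ be the set of quotients of invariant generalized Einstein structures on principal bundles over $B$ with compact structure group. Then, in the $C^\infty$-topology, the interior of the closure of $\mathcal Q$ is precisely the set of weighted metrics with $Ric_f>0$.
\end{cor}

Every existence theorem for positive Ricci or Bakry--\'Emery Ricci curvature now produces generalized Einstein manifolds. For example:

\begin{cor}\label{top:cor}
Let $B$ be a closed manifold admitting a metric of positive Ricci curvature, or any closed simply connected spin five-manifold. Then $B\times\SU(m)^{2k}$ admits a generalized Einstein structure for suitable $m$ and $k$.
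\end{cor}

This applies to all connected sums $\#_r(S^2\times S^2)$ \cite{SY} and to all exotic spheres bounding parallelizable manifolds \cite{W}, see also \cite{Li}. For $r\ge2$ the former are rationally hyperbolic. The resulting generalized Einstein manifolds are therefore not homotopy equivalent to any homogeneous space or biquotient, compare \cite{FHT}.

In Section~\ref{theory:sec} we develop the algebraic part of the theory. Proposition~\ref{reduction:prop} shows that for a certain class of families of left-invariant generalized metrics the Einstein equation is equivalent to a system
\begin{equation}\label{system:eq}
Ric_f=\sum_i dx^i\otimes dx^i,\qquad \Delta_fx=(\nabla U)(x)
\end{equation}
for a weighted metric $(g,f)$ and a map $x:B\to\R^N$. Here $\Delta_f=\Delta-\nabla_{\grad f}$, with $\Delta=\tr\nabla d$. The \emph{potential} $U:\R^N\to\R$ is an explicit expression in the structure constants of $G$. We call the functions arising in this way \emph{Lie potentials} (Definition~\ref{Lie:def}). In Proposition~\ref{graph:prop} we attach a Lie potential to every finite graph, and in Section~\ref{univ:sec} we construct enough graphs to prove the following.

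\begin{thm}\label{univ:thm}
Let $C$ be any homogeneous cubic polynomial on $\R^N$ and let $\kappa>0$. Then $\kappa|x|^4+C(x)$ is a limit of Lie potentials in $C^\infty_{\mathrm{loc}}(\R^N)$.
\end{thm}

In Section~\ref{exist:sec} we solve (\ref{system:eq}). Its first equation says that $x$ is an isometric immersion of $(B,Ric_f)$. Starting from a Nash embedding, we choose a smooth potential for which the second equation holds as well and for which the solution is non-degenerate (Proposition~\ref{smooth:prop}). We then introduce additional variables, which have little influence on the metric, and thereby replace this potential by one of the form $\kappa|x|^4+C(x)$ (Proposition~\ref{cubic:prop}). Theorem~\ref{univ:thm} and the implicit function theorem complete the proof. The steps are listed in the table of Section~\ref{table:sec}.

Several ingredients have a history. The generalized metrics on the fibres are current--current deformations of a pair of WZW models, as studied by Georgiou and Sfetsos \cite{GS}. Diagonal current bilinears on $\mathfrak{so}(n)$ indexed by graphs appear in the work of Halpern and Obers \cite{HO}. Dimensional reductions of the generalized Ricci tensor were considered in \cite{GiS}, and our computation uses the formula of \v{S}evera and Valach \cite{SV}. The use of Nash's theorem to prove that a class of potentials is universal is due to Tao \cite{T}, in the setting of ordinary differential equations.

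The method has three limitations. It gives no useful bound on $\dim G$. It does not produce a constant dilaton, so we make no claim about Bismut Ricci flat metrics. Finally, it does not decide which weighted metrics with degenerate $Ric_f\ge0$ are limits of quotients.

\section{Generalized Einstein metrics with Lie group fibres}\label{theory:sec}

\subsection{Ricci curvature of a generalized metric}
We use the conventions of \cite{CK}. Given a closed three-form $H_0$ on $M$, the bundle $\mathbb TM=TM\oplus T^*M$ carries the projection $\pi$ onto $TM$, the scalar product $\langle X+\xi,Y+\eta\rangle=\frac12(\xi(Y)+\eta(X))$ and the Dorfman bracket
\begin{equation}\label{dorfman:eq}
[X+\xi,Y+\eta]=\cL_X(Y+\eta)-\iota_Yd\xi+H_0(X,Y,\cdot).
\end{equation}
A generalized Riemannian metric is an orthogonal decomposition $\mathbb TM=E_+\oplus E_-$ into a positive and a negative definite subbundle. We denote the projections by $u\mapsto u_\pm$. The bundle $E_+$ is the graph of the sum of a Riemannian metric $g_M$ and a two-form. Removing the two-form by a $B$-field transformation replaces $H_0$ by a cohomologous three-form $H$.

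A positive density $\mu=e^{-F}\vol_{g_M}$ defines the divergence operator $\delta(u)=\mu^{-1}\cL_{\pi u}\mu$. By \cite[Section 3]{SV}, the Ricci curvature is the tensor
\begin{equation}\label{Ric:eq}
Ric_\delta(u,v)=\delta([u,v]_+)-\pi(u)(\delta v)-\tr_{E_+}\big(w\mapsto[[w,u]_-,v]_+\big),
\end{equation}
where $u\in\Gamma(E_-)$ and $v\in\Gamma(E_+)$. For left-invariant data this is the formula of \cite{CK}. We need two standard facts, see \cite[Section 3]{SV} and \cite[Chapter 3]{GSt}.
\begin{enumerate}
\item The equation $Ric_\delta=0$ is equivalent to (\ref{GE:eq}).
\item If $H_0=0$ and $E_\pm$ is the graph of $\pm g_M$, then
\[ Ric_\delta(X-g_MX,Y+g_MY)=(Ric^{g_M}+\nabla dF)(X,Y). \]
\end{enumerate}

On the members of an orthonormal frame of $\mathbb TM$, the expression $\cB(u,v,w)=\langle[u,v],w\rangle$ is totally skew. Suppose that the frame is adapted to $E_+\oplus E_-$, and let $w$ and $\bar w$ run over its members in $E_+$ and in $E_-$, respectively. For members $u\in E_-$ and $v\in E_+$ of the frame, (\ref{Ric:eq}) becomes
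\begin{equation}\label{Ricframe:eq}
Ric_\delta(u,v)=\delta\Big(\sum_w\cB(u,v,w)\,w\Big)-\pi(u)(\delta v)+\sum_{w,\bar w}\cB(w,u,\bar w)\,\cB(\bar w,v,w).
\end{equation}

\subsection{Families of left-invariant generalized metrics}
Let $G=G_+\times G_-$ be a compact connected Lie group with $\dim G_+=\dim G_-$. Let $Q$ be a bi-invariant pseudo-Riemannian metric on $G$ for which $\mathfrak g_+$ is positive definite, $\mathfrak g_-$ is negative definite and $\mathfrak g_+\perp\mathfrak g_-$. We put $H_0=-Q([\cdot,\cdot],\cdot)$.

For $\Xi\in\mathfrak g$, let $\Xi^L$ and $\Xi^R$ be the associated left- and right-invariant vector fields, and set
\[ \lambda(\Xi)=\Xi^L+Q\Xi^L,\qquad\rho(\Xi)=\Xi^R-Q\Xi^R. \]
The Maurer--Cartan equation gives $d(Q\Xi^L)=\iota_{\Xi^L}H_0$ and $d(-Q\Xi^R)=\iota_{\Xi^R}H_0$. Hence, by (\ref{dorfman:eq}), these sections act on $\Gamma(\mathbb TG)$ as the Lie derivatives along $\Xi^L$ and $\Xi^R$. It follows that
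\begin{equation}\label{frame:eq}
\begin{aligned}
[\lambda(\Xi),\lambda(\Xi')]&=\lambda([\Xi,\Xi']),&\quad\langle\lambda(\Xi),\lambda(\Xi')\rangle&=Q(\Xi,\Xi'),\\
[\rho(\Xi),\rho(\Xi')]&=-\rho([\Xi,\Xi']),&\langle\rho(\Xi),\rho(\Xi')\rangle&=-Q(\Xi,\Xi'),\\
[\lambda(\Xi),\rho(\Xi')]&=0,&\langle\lambda(\Xi),\rho(\Xi')\rangle&=0.
\end{aligned}
\end{equation}
In particular, $\lambda(\mathfrak g)\oplus\rho(\mathfrak g)$ trivializes $\mathbb TG$.

\begin{mydef}
Let $(e_p)_{p\in I}$ and $(\bar e_p)_{p\in I}$ be $Q$-orthonormal bases of $\mathfrak g_+$ and $\mathfrak g_-$, and put
\[ a_{pqr}=Q([e_p,e_q],e_r),\qquad b_{pqr}=Q([\bar e_p,\bar e_q],\bar e_r). \]
The bases are called \emph{matched} if for every pair $(q,r)$ there is at most one $p$ with $(a_{pqr},b_{pqr})\neq(0,0)$. Their \emph{potential} is the function
\begin{equation}\label{UG:eq}
U_G(\theta)=\sum_{\{p,q,r\}}\left(\frac{a_{pqr}^2+b_{pqr}^2}{8}\,(C_pC_qC_r-C_p-C_q-C_r+2)+\frac{a_{pqr}b_{pqr}}4\,S_pS_qS_r\right)
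\end{equation}
on $\R^I$. Here $C_p=\cosh2\theta_p$, $S_p=\sinh2\theta_p$, and the sum is over the three-element subsets of $I$.
\end{mydef}

For later use we record that
\begin{equation}\label{dUG:eq}
\frac{\partial U_G}{\partial\theta_p}=\sum_{\{q,r\}}\left(\frac{a_{pqr}^2+b_{pqr}^2}{4}\,S_p(C_qC_r-1)+\frac{a_{pqr}b_{pqr}}2\,C_pS_qS_r\right).
\end{equation}

Now let $(g,f)$ be a weighted metric on $B$ and let $\theta:B\to\R^I$ be a smooth map. We pull $H_0$ back to $M=B\times G$. With $c_p=\cosh\theta_p$ and $s_p=\sinh\theta_p$ we define the sections
\[ A_p=c_p\lambda(e_p)+s_p\lambda(\bar e_p),\qquad\bar A_p=s_p\lambda(e_p)+c_p\lambda(\bar e_p),\qquad\beta_\pm X=X\pm gX\quad(X\in TB). \]
Then
\begin{equation}\label{ansatz:eq}
E_+=\beta_+TB\oplus\mathrm{span}\{A_p\}\oplus\rho(\mathfrak g_-),\qquad E_-=\beta_-TB\oplus\mathrm{span}\{\bar A_p\}\oplus\rho(\mathfrak g_+)
\end{equation}
is a generalized Riemannian metric on $M$, invariant under left translations by $G$. Its metric $g_M$ is the orthogonal sum of $g$ and a family of left-invariant metrics on $G$. We take for $\mu$ the product of $e^{-f}\vol_g$ and the normalized Haar measure. Thus the quotient is $(g,f)$, and the submanifolds $B\times\{\mathrm{pt}\}$ are totally geodesic.

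\begin{prop}\label{reduction:prop}
For matched bases, the generalized metric (\ref{ansatz:eq}) with the divergence operator of $\mu$ is generalized Einstein if and only if
\[ Ric_f=\sum_pd\theta_p\otimes d\theta_p,\qquad\Delta_f\theta=(\nabla U_G)(\theta). \]
\end{prop}

\begin{proof}
Let $(X_i)$ be a local orthonormal frame on $B$. We use the frame consisting of the \emph{base sections} $\beta_\pm X_i$ and the \emph{fibre sections} $A_p$, $\bar A_p$, $\rho(e_p)$, $\rho(\bar e_p)$.

The bracket of two base sections is the one computed on $B$. Moreover,
\[ [\beta_\pm X_i,A_p]=X_i(\theta_p)\bar A_p,\qquad[\beta_\pm X_i,\bar A_p]=X_i(\theta_p)A_p,\qquad[\beta_\pm X_i,\rho(\Xi)]=0. \]
Up to permutations, the only non-zero components of $\cB$ involving both kinds of sections are therefore
\begin{equation}\label{mixed:eq}
\cB(\beta_\pm X_i,A_p,\bar A_p)=-X_i(\theta_p).
\end{equation}
On fibre sections $\cB$ is $C^\infty(B)$-trilinear and is given by (\ref{frame:eq}). Every $C^\infty(B)$-linear combination of fibre sections has zero divergence. The divergence of a base section is the one computed on $B$ from $e^{-f}\vol_g$, and it is constant along the fibres. Hence the second term in (\ref{Ricframe:eq}) only appears when $u$ and $v$ are both base sections. We now go through the cases.

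\textbf{Case 1: $u\in\rho(\mathfrak g_+)$ or $v\in\rho(\mathfrak g_-)$.} A component of $\cB$ with one argument in $\rho(\mathfrak g_\pm)$ vanishes unless all its arguments lie in $\rho(\mathfrak g_\pm)\subset E_\mp$. So all terms in (\ref{Ricframe:eq}) vanish.

\textbf{Case 2: $u=\beta_-X_i$ and $v=\beta_+X_j$.} The terms involving only base sections add up to $Ric_f(X_i,X_j)$. The remaining terms come from $(w,\bar w)=(A_p,\bar A_p)$. By (\ref{mixed:eq}) they contribute $-X_i(\theta_p)X_j(\theta_p)$. Hence
\[ Ric_\delta(u,v)=Ric_f(X_i,X_j)-\sum_pX_i(\theta_p)X_j(\theta_p). \]

\textbf{Case 3: $(u,v)=(\beta_-X_i,A_p)$ or $(\bar A_p,\beta_+X_i)$.} The first term in (\ref{Ricframe:eq}) is the divergence of a combination of fibre sections, and so it vanishes. In the last term, the factor containing the base section is zero unless $w$ and $\bar w$ are both base sections or $(w,\bar w)=(A_q,\bar A_q)$. In both cases the other factor is zero, in the second because $a_{pqq}=b_{pqq}=0$. Hence $Ric_\delta(u,v)=0$.

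\textbf{Case 4: $u=\bar A_p$ and $v=A_{p'}$.} By (\ref{mixed:eq}), the base part of $\sum_w\cB(u,v,w)w$ is $\beta_+(\grad\theta_p)$ if $p=p'$, and zero otherwise. The last term in (\ref{Ricframe:eq}) equals
\[ -\sum_{q,r}\cB(\bar A_p,A_q,\bar A_r)\,\cB(A_{p'},A_q,\bar A_r). \]
Since the bases are matched, it vanishes for $p\ne p'$. For $p=p'$ it equals
\[ -\sum_{q,r}(a_{pqr}s_pc_qs_r+b_{pqr}c_ps_qc_r)(a_{pqr}c_pc_qs_r+b_{pqr}s_ps_qc_r). \]
We add the summands for $(q,r)$ and $(r,q)$ and use $c_q^2s_r^2+s_q^2c_r^2=\frac12(C_qC_r-1)$. Comparison with (\ref{dUG:eq}) gives
\[ Ric_\delta(\bar A_p,A_p)=\Delta_f\theta_p-\frac{\partial U_G}{\partial\theta_p}(\theta).\qedhere \]
\end{proof}

\begin{mydef}\label{Lie:def}
A function $U:\R^N\to\R$ is a \emph{Lie potential} if there exist matched bases for $G_+=G_-=\SU(m)^k$, for some $m$, $k$ and $Q$, and a linear isometric embedding $\iota:\R^N\to\R^I$ such that
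\[ U=U_G\circ\iota\qquad\mbox{and}\qquad(\nabla U_G)(\iota\R^N)\subset\iota\R^N. \]
\end{mydef}

\begin{cor}\label{lift:cor}
Let $U$ be a Lie potential and let $(g,f,x)$ be a solution of (\ref{system:eq}) on $B$. Then $B\times\SU(m)^{2k}$ carries an invariant generalized Einstein structure of the form (\ref{ansatz:eq}) with quotient $(g,f)$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{reduction:prop} to $\theta=\iota\circ x$.
\end{proof}

\subsection{The potential of a graph}
Let $\Lambda$ be a finite simple graph with $n\ge2$ vertices and edge set $\cE$. A \emph{switching} is a linear map of $\R^\cE$ of the form $\theta_{uv}\mapsto\chi(u)\chi(v)\theta_{uv}$, where $\chi$ is a function on the vertices with values $\pm1$. We write $D_p=\cosh2\theta_p-1$.

\begin{prop}\label{graph:prop}
For all $a,b>0$ there exist a metric $Q$ and matched bases for $G_+=G_-=\SU(2^n)$, with $\cE\subset I$, such that $\nabla U_G$ maps $\R^\cE$ to itself and the restriction of $U_G$ to $\R^\cE$ is
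\begin{equation}\label{ULambda:eq}
\begin{split}
U_\Lambda(\theta)={}&\frac18\sum_{\{p,q\}\subset\cE}\big(a^2\omega_+(p,q)+b^2\omega_-(p,q)\big)D_pD_q\\
&+\sum_{\text{triangles }\{p,q,r\}}\left(\frac{a^2+b^2}8D_pD_qD_r+\frac{ab}4S_pS_qS_r\right).
\end{split}
\end{equation}
Here $\omega_\pm(p,q)\in\{0,1\}$ depends only on $\Lambda$, and $\omega_+(p,q)=1$ if and only if the distinct edges $p$ and $q$ have a common vertex. The function $U_\Lambda$ is invariant under automorphisms of $\Lambda$ and under switchings.
\end{prop}

\begin{proof}
A \emph{Pauli string} is a tensor product of $n$ matrices, each of which is the identity or one of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. The strings $P_p$ can be labelled by $p\in\mathbb F_2^{2n}$ in such a way that $P_pP_q\in\mathbb C\,P_{p+q}$. They are Hermitian involutions, and any two of them commute or anticommute. The matrices $iP_p$, for $p\in I=\mathbb F_2^{2n}\setminus\{0\}$, form a basis of $\mathfrak{su}(2^n)$ which is orthogonal for the trace form.

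We number the vertices of $\Lambda$ by $1,\ldots,n$. Put $\tau_+(u,v)=1$ if $u\neq v$, put $\tau_-(u,v)=1$ if $u$ and $v$ are adjacent, and put $\tau_\pm(u,v)=0$ otherwise. Let $\gamma^\pm_u$ be the string which has $\sigma_1$ in position $u$, $\sigma_3$ in all positions $v<u$ with $\tau_\pm(u,v)=1$, and the identity elsewhere. Then
\[ \gamma_u^\pm\gamma_v^\pm=(-1)^{\tau_\pm(u,v)}\gamma_v^\pm\gamma_u^\pm. \]
For either sign, the labels of these $n$ strings are linearly independent. After changing the labels in $\mathfrak g_-$ by a linear automorphism, we may therefore assume that $\gamma_u^+$ and $\gamma_u^-$ have the same label, which we also denote by $u$. We identify an edge $uv$ with the label $u+v\in I$.

Let $e_p$ be $\pm\frac a2i$ times the string with label $p$ in $\mathfrak g_+$, and let $\bar e_p$ be $\pm\frac b2i$ times the string with label $p$ in $\mathfrak g_-$. For an edge $uv$ with $u<v$ we fix the signs by
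\[ e_{uv}=\tfrac a2\gamma_u^+\gamma_v^+,\qquad\bar e_{uv}=-\tfrac b2\gamma_u^-\gamma_v^-. \]
The other signs are arbitrary. We define $Q$ by declaring these bases orthonormal. The constants $a_{pqr}$ and $b_{pqr}$ vanish unless $p+q+r=0$, so the bases are matched. If $p+q+r=0$, then
\[ a_{pqr}^2=a^2\omega_+(p,q),\qquad b_{pqr}^2=b^2\omega_-(p,q), \]
where $\omega_\pm(p,q)$ is $1$ if the corresponding strings anticommute and $0$ if they commute. For two edges we have
\begin{equation}\label{omega:eq}
\omega_\pm(uv,u'v')\equiv\tau_\pm(u,u')+\tau_\pm(u,v')+\tau_\pm(v,u')+\tau_\pm(v,v')\pmod2.
\end{equation}
This gives the stated description of $\omega_+$. It also gives $\omega_-(uv,vw)=\tau_-(u,w)$. Hence two edges satisfy $\omega_+=\omega_-=1$ only if they lie in a triangle. By (\ref{dUG:eq}), it follows that $\partial U_G/\partial\theta_p$ vanishes on $\R^\cE$ for every $p\notin\cE$.

Three edges have sum zero if and only if they form a triangle. For a triangle with vertices $u<v<w$ we compute $[e_{uv},e_{vw}]=ae_{uw}$ and $[\bar e_{uv},\bar e_{vw}]=-b\bar e_{uw}$. Thus $a_{pqr}b_{pqr}=ab$ for its edges $p,q,r$. Now (\ref{ULambda:eq}) follows from (\ref{UG:eq}) and the identity
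\[ C_pC_qC_r-C_p-C_q-C_r+2=D_pD_q+D_pD_r+D_qD_r+D_pD_qD_r. \]
Invariance under automorphisms follows from (\ref{omega:eq}). A switching preserves each $D_p$ and changes an even number of signs in each triangle.
\end{proof}

\subsection{Universality of Lie potentials}\label{univ:sec}
The cubic term of $U_\Lambda$ counts triangles. The next lemma shows that, after a reduction by symmetries, every cubic form is such a count.

\begin{lem}\label{graph:lem}
Let $C$ be a non-zero homogeneous cubic polynomial on $\R^N$ with integer coefficients, and let $d_0\in\mathbb N$. Then there exist a finite simple graph $\Lambda$, a colouring $i:\cE\to\{1,\ldots,N\}$ and signs $\eta:\cE\to\{\pm1\}$ with the following properties. For $x\in\R^N$, define $\hat x\in\R^\cE$ by $\hat x_p=\eta(p)x_{i(p)}$.
\begin{enumerate}
\item There is $d\ge d_0$ such that every vertex lies on exactly $d$ edges of each colour.
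\item There is $\nu>0$ such that $\sum_{\text{triangles }\{p,q,r\}}\hat x_p\hat x_q\hat x_r=\nu\,C(x)$ for all $x$.
\item The subspace $\{\hat x\mid x\in\R^N\}$ is the fixed space of a set of linear maps of $\R^\cE$, each of which is a composition of an automorphism of $\Lambda$ and a switching.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C=\sum_{t\in T}\epsilon_t\,x_{i(t,1)}x_{i(t,2)}x_{i(t,3)}$, where $T$ is a finite set and $\epsilon_t=\pm1$.

\textbf{Step 1: a configuration of points and lines.} Let $\mathsf T\subset\mathrm{SO}(3)$ be the group generated by the cyclic permutations of the standard basis $v_1,v_2,v_3$ and the diagonal matrices with entries $\pm1$ and determinant one. It acts transitively on $\{\pm v_1,\pm v_2,\pm v_3\}$. We choose a homomorphism $\varphi$ from the free group on generators $h_{t,j}$ ($t\in T$, $j=1,2,3$) to $\mathsf T$ such that
\[ \varphi(h_{t,1})v_1=v_1,\qquad\varphi(h_{t,2})v_1=v_2,\qquad\varphi(h_{t,3})v_1=\epsilon_tv_3. \]
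Free groups are residually finite. Hence there is a finite quotient $\Gamma$ of order at least $d_0$, through which $\varphi$ factors and in which no non-trivial reduced word of length at most six is the identity.

We call the elements $\alpha=(i,h)$ of $\{1,\ldots,N\}\times\Gamma$ \emph{points}. Such a point has \emph{colour} $i$. Its \emph{class} $j(\alpha)\in\{1,2,3\}$ and its \emph{sign} $\eta(\alpha)$ are defined by $\varphi(h)v_1=\eta(\alpha)v_{j(\alpha)}$. The \emph{lines} are the sets
\[ \ell_{t,h}=\{(i(t,j),hh_{t,j})\mid j=1,2,3\},\qquad t\in T,\ h\in\Gamma. \]
Every matrix in $\mathsf T$ has an even number of entries $-1$. Therefore $\ell_{t,h}$ contains exactly one point of each class, and the product of the signs of its points is $\epsilon_t$.

Passing from one point of a line to another multiplies the $\Gamma$-component on the right by some $h_{t,j}^{-1}h_{t,j'}$ with $j\ne j'$. A line through a given point is determined by the pair $(t,j)$ with which the point occurs in it. So a closed chain of two or three lines with distinct indices $(t,h)$, joined at distinct points, would give a reduced relation of length four or six. We conclude that two points lie on at most one line, and that three distinct, pairwise collinear points form a line.

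\textbf{Step 2: the graph.} Let $\Pi$ be the indexed family of sets of points which consists of all non-collinear pairs and of at least one copy of each singleton. Let $\Pi_\alpha\subset\Pi$ be the subfamily of those members which contain $\alpha$. We choose the numbers of copies so that $|\Pi_\alpha|$ does not depend on $\alpha$. The group $\Gamma$ acts on the points by left multiplication, permutes the lines, and acts on $\Pi$.

Let $w_1,w_2,w_3$ be the non-zero elements of $\Z_2^2$. The vertex set of $\Lambda$ is $\Z_2^2\times\Z_3^\Pi$, and we denote its cardinality by $n$. Two vertices are joined by an edge \emph{of type} $\alpha$ if their difference is $(w_{j(\alpha)},z)$, where the set of vanishing coordinates of $z\in\Z_3^\Pi$ is exactly $\Pi_\alpha$. An edge determines its type, because of the singletons. We give the edge the colour and the sign of its type. Every vertex lies on $2^{|\Pi|-|\Pi_\alpha|}$ edges of type $\alpha$. This proves the first property, with $d=|\Gamma|\,2^{|\Pi|-|\Pi_\alpha|}$.

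Consider a triangle. Its $\Z_2^2$-component shows that the types $\alpha,\alpha',\alpha''$ of its edges have different classes. Suppose that $\alpha$ and $\alpha'$ are not collinear. Then exactly two of the three differences vanish in the coordinate $\{\alpha,\alpha'\}\in\Pi$, which is impossible since their sum is zero. So the three types are pairwise collinear and form a line.

Conversely, a member of $\Pi$ contains at most one point of a given line. In $\Z_3$, the equation $z+z'+z''=0$ has two solutions with no vanishing term, and two solutions in which exactly one prescribed term vanishes. Thus every line is the set of types of exactly $n2^{|\Pi|}$ triangles. This proves the second property, with $\nu=n2^{|\Pi|}|\Gamma|$.

\textbf{Step 3: the symmetries.} The translations and the sign changes of single coordinates of $\Z_3^\Pi$ generate a group of automorphisms of $\Lambda$. Its orbits on $\cE$ are the sets of edges of a given type. Its fixed vectors $\theta\in\R^\cE$ are therefore the functions $\alpha\mapsto\theta_\alpha$ of the type.

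For $h\in\Gamma$ write $\varphi(h)v_j=\chi_h(j)v_{h(j)}$. Then
\[ j(h\alpha)=h(j(\alpha)),\qquad\eta(h\alpha)=\chi_h(j(\alpha))\,\eta(\alpha). \]
We let $h$ act on $\Z_2^2$ by $w_j\mapsto w_{h(j)}$ and on $\Z_3^\Pi$ by permuting the coordinates. This is an automorphism of $\Lambda$ which maps the edges of type $\alpha$ to those of type $h\alpha$. Since $\chi_h(1)\chi_h(2)\chi_h(3)=1$, the assignment $w_j\mapsto\chi_h(j)$ is a character of $\Z_2^2$. Regarded as a function on the vertices, it defines a switching which multiplies the edges of type $\alpha$ by $\chi_h(j(\alpha))$.

A function of the type is fixed by the composition of this switching and this automorphism if and only if $\theta_{h\alpha}=\chi_h(j(\alpha))\theta_\alpha$ for all $\alpha$. This holds for all $h\in\Gamma$ if and only if $\eta(\alpha)\theta_\alpha$ depends only on the colour of $\alpha$. This proves the third property.
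\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ:thm}]
Positive multiples of non-zero integer cubics are dense among all cubics. So it suffices to approximate $\kappa|x|^4+cC(x)$, where $c>0$ and $C$ is as in Lemma~\ref{graph:lem}. Let $\Lambda$ be the graph of that lemma. It has $m_0=nd/2$ edges of each colour.

For $k\in\mathbb N$ we take $k$ copies of the matched bases of Proposition~\ref{graph:prop}. Together they are matched bases for $G_\pm=\SU(2^n)^k$. Put $t=(km_0)^{-1/2}$. Then $\iota(x)=(t\hat x,\ldots,t\hat x)$ is a linear isometric embedding. The gradient of an invariant function preserves fixed spaces. By Proposition~\ref{graph:prop} and the third property in Lemma~\ref{graph:lem},
\[ U_k(x)=k\,U_\Lambda(t\hat x) \]
is therefore a Lie potential, for any choice of $a,b>0$. We choose $a$ and $b$ by
\[ ka^2t^4=\frac{4\kappa}{nd^2},\qquad kab\,t^3=\frac c{2\nu}. \]
Since $kt^2=1/m_0$, the quantities $at$ and $b$ do not depend on $k$. Consequently $kb^2t^4$, $ka^2t^6$ and $kab\,t^5$ are $O(t^2)$. We insert $D_p=2\theta_p^2+O(\theta_p^4)$ and $S_p=2\theta_p+O(\theta_p^3)$ into (\ref{ULambda:eq}) and find that, in $C^\infty_{\mathrm{loc}}$,
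\[ \lim_{k\to\infty}U_k(x)=\frac{2\kappa}{nd^2}\sum_{\{p,q\}\subset\cE}\omega_+(p,q)\,\hat x_p^2\hat x_q^2+cC(x). \]
Grouping the pairs of edges by their common vertex, we see that the sum equals $\frac n2\big(d^2|x|^4-d\sum_ix_i^4\big)$. The limit is thus
\[ \kappa|x|^4-\frac\kappa d\sum_ix_i^4+cC(x). \]
Since $d$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\section{Existence results}\label{exist:sec}

\subsection{Preliminaries}\label{prelim:sec}
For any weighted metric $(g,f)$ and any map $x:B\to\R^N$, the contracted Bianchi identity gives
\begin{equation}\label{Bianchi:eq}
\dv_f\Big(Ric_f-\sum_idx^i\otimes dx^i\Big)=\tfrac12d\big(\mathrm{scal}^g+2\Delta f-|df|^2-|dx|^2\big)-\sum_i(\Delta_fx^i)\,dx^i,
\end{equation}
where $\dv_f=e^f\circ\dv\circ\, e^{-f}$.

From now on we fix a weighted metric $(g_0,f_0)$ on the closed manifold $B$ whose Bakry--\'Emery Ricci curvature $P$ is positive definite. We denote the Levi-Civita connection of $g_0$ by $\nabla^0$. Recall that a map into Euclidean space is \emph{free} if its first and second partial derivatives are linearly independent at every point.

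There is a free embedding $x_0:B\to\R^{N_0}$ such that
\begin{equation}\label{Nash:eq}
P=\sum_idx_0^i\otimes dx_0^i.
\end{equation}
Indeed, the components of any embedding, together with their pairwise products, define a free embedding $y_1$. After scaling $y_1$ down, $P-\sum dy_1^i\otimes dy_1^i$ is a Riemannian metric. By Nash's theorem \cite{N} it is induced by a smooth map $y_2$, and we take $x_0=(y_1,y_2)$.

We make (\ref{system:eq}) elliptic by a variant of DeTurck's trick \cite{D}. Let $N\ge N_0$. For a metric $g$ and a map $x:B\to\R^N$ we define the vector field
\[ X(g,x)=\grad_{g_0}f_0-\tr_g(\nabla^g-\nabla^0)+2\sum_{i\le N_0}(x^i-x_0^i)\grad_{g_0}x_0^i. \]
It involves only the first $N_0$ components of $x$, which we denote by $x'$. The operator $\cD_{g,x}=\Delta_g-X(g,x)$ on functions has the form
\begin{equation}\label{D:eq}
\cD_{g,x}=\tr_g\nabla^0d-\grad_{g_0}f_0-2\sum_{i\le N_0}(x^i-x_0^i)\grad_{g_0}x_0^i,
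\end{equation}
so its coefficients contain no derivatives of $g$ or $x$. For a smooth function $U$ on $\R^N$ we put
\[ \Phi_U(g,x)=\Big(Ric^g+\tfrac12\cL_{X(g,x)}g-\sum_idx^i\otimes dx^i,\ \ \cD_{g,x}x-(\nabla U)(x)\Big). \]

Fix an integer $s>\frac12\dim B+l+2$, with $l$ as in Theorem~\ref{main:thm}. Then $\Phi_U$ is a smooth map from an open subset of the Sobolev space $H^{s+2}$ to $H^s$. Its principal part is $(-\frac12g^{jk}\partial_j\partial_kg,\ g^{jk}\partial_j\partial_kx)$. Hence its zeros are smooth, and its derivative at a zero is an elliptic operator of index zero. We call a zero \emph{non-degenerate} if this derivative is invertible.

Finally, we fix an open neighbourhood $\cU$ of $(g_0,x_0)$ in $H^{s+2}$. We only require that it consist of pairs of a Riemannian metric and an immersion. It may be arbitrarily small.

\begin{mydef}
A smooth function $U:\R^N\to\R$, where $N\ge N_0$, is \emph{admissible} if $\Phi_U$ has a non-degenerate zero $(g,x)$ with $(g,x')\in\cU$.
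\end{mydef}

\begin{lem}\label{open:lem}
The set of admissible functions on $\R^N$ is open in $C^\infty_{\mathrm{loc}}(\R^N)$.
\end{lem}

\begin{proof}
Let $(g,x)$ be a non-degenerate zero of $\Phi_U$, and let $K$ be a closed ball containing $x(B)$ in its interior. Near $(g,x)$, the map $\Phi_U$ and its derivative depend continuously on $U|_K\in C^{s+3}(K)$. The claim follows from the implicit function theorem.
\end{proof}

The next lemma is the analogue of Perelman's observation that compact steady solitons are gradient \cite{P}.

\begin{lem}\label{gradient:lem}
Let $\Phi_U(g,x)=0$ and $(g,x')\in\cU$. Then $X(g,x)=\grad_gf$ for a smooth function $f$, and $(g,f,x)$ solves (\ref{system:eq}).
\end{lem}

\begin{proof}
Put $X=X(g,x)$. The operator $\Delta_g-X$ annihilates the constants. Therefore the kernel of its formal adjoint contains a positive function $e^{-f}$, the density of the invariant measure of the associated diffusion. This means that $Y=X-\grad f$ satisfies $\dv_fY=0$. The equation $\Phi_U(g,x)=0$ now reads
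\[ Ric_f-\sum_idx^i\otimes dx^i=-\tfrac12\cL_Yg,\qquad\Delta_fx=(\nabla U)(x)+dx(Y). \]
By (\ref{Bianchi:eq}), there is a function $\psi$ such that
\[ -\tfrac12\dv_f(\cL_Yg)=d\psi-\sum_idx^i(Y)\,dx^i. \]
We evaluate on $Y$ and integrate by parts:
\[ \frac14\int_B|\cL_Yg|^2e^{-f}\vol_g=-\int_B|dx(Y)|^2e^{-f}\vol_g. \]
Both sides must vanish. Since $x$ is an immersion, $Y=0$.
\end{proof}

\subsection{Smooth potentials}

\begin{prop}\label{smooth:prop}
There is a smooth function $U$ on $\R^{N_0}$ for which $(g_0,x_0)$ is a non-degenerate zero of $\Phi_U$. In particular, $U$ is admissible.
\end{prop}

\begin{proof}
In this proof all operators refer to $g_0$. We write $f=f_0$ and $X_0=\grad f$.

\textbf{Step 1: the potential.} By (\ref{Nash:eq}) we have $|dx_0|^2=\mathrm{scal}^{g_0}+\Delta f$. So (\ref{Bianchi:eq}) yields
\begin{equation}\label{tangential:eq}
\sum_i(\Delta_fx_0^i)\,dx_0^i=\tfrac12d(\Delta_ff).
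\end{equation}
The points of a tubular neighbourhood of $x_0(B)$ can be written uniquely as $x_0(p)+\zeta$, with $\zeta$ normal at $x_0(p)$. On this neighbourhood we define
\[ U_t(x_0(p)+\zeta)=\tfrac12(\Delta_ff)(p)+\big\langle(\Delta_fx_0)(p),\zeta\big\rangle+\tfrac t2|\zeta|^2, \]
and we extend $U_t$ to $\R^{N_0}$ by a cut-off. Then $(\nabla U_t)(x_0)=\Delta_fx_0$. For the normal part this holds by definition, and for the tangential part it is (\ref{tangential:eq}). Since $X(g_0,x_0)=X_0$, we obtain $\Phi_{U_t}(g_0,x_0)=0$ for all $t$. Along $x_0(B)$ the Hessian of $U_t$ is $U_t''=U_0''+t\,\mathrm{pr}^\perp$, where $\mathrm{pr}^\perp$ is the projection onto the normal space.

\textbf{Step 2: the linearization.} For a variation $(h,\sigma)$ of $(g_0,x_0)$ put
\[ V(h)=(\dv h-\tfrac12d\tr h)^\sharp,\qquad\sigma^\top=\sum_i\sigma^i\grad x_0^i. \]
The variation of $X$ is $\dot X=-V(h)+2\sigma^\top$. The variation of the Ricci tensor is
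\[ -\tfrac12(\Delta h+2\mathring Rh-Ric\circ h-h\circ Ric)+\tfrac12\cL_{V(h)}g_0, \]
where $\mathring R$ is the usual symmetric action of the curvature on symmetric tensors. We also have
\begin{align*}
\cL_{X_0}h&=\nabla_{X_0}h+\nabla df\circ h+h\circ\nabla df,\\
\cL_{\sigma^\top}g_0&=\sum_i\big(d\sigma^i\otimes dx_0^i+dx_0^i\otimes d\sigma^i+2\sigma^i\nabla dx_0^i\big).
\end{align*}
We use these formulas and (\ref{D:eq}) to differentiate $\Phi_{U_t}$, and we multiply the two components of the result by $\frac12$ and $-1$. This gives the operator
\[ J_t(h,\sigma)=\begin{pmatrix}-\frac14\big(\Delta_fh+2\mathring Rh-P\circ h-h\circ P\big)+\sum_i\sigma^i\nabla dx_0^i\\[4pt]
-\Delta_f\sigma+\langle h,\nabla dx_0\rangle+2\,dx_0(\sigma^\top)+U_t''\sigma\end{pmatrix}. \]
It is elliptic and self-adjoint in $L^2(e^{-f}\vol_{g_0})$, and $J_t=J_0+t\,\mathrm{pr}^\perp$, where $\mathrm{pr}^\perp(h,\sigma)=(0,\mathrm{pr}^\perp\sigma)$.

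\textbf{Step 3: $\mathrm{pr}^\perp$ is injective on $\ker J_0$.} Let $J_0(h,\sigma)=0$ and suppose that $\sigma=dx_0(\xi)$ for a vector field $\xi$. We regard
\[ \Delta_gx-dx(X)-(\nabla U_0)(x) \]
as a function of three independent arguments $(g,x,X)$. It vanishes at $(g_0,x_0,X_0)$ and is equivariant under diffeomorphisms. So its derivative vanishes in the direction $(\cL_\xi g_0,dx_0(\xi),[\xi,X_0])$. By assumption it also vanishes in the direction $(h,\sigma,\dot X)$. Subtracting, we get
\[ \langle h',\nabla dx_0\rangle+dx_0\big(V(h')+Z\big)=0,\qquad\mbox{where}\quad h'=h-\cL_\xi g_0,\quad Z=\dot X-[\xi,X_0]. \]
Since $x_0$ is free, $h'=0$ and $Z=0$. Now $V(\cL_\xi g_0)=\Delta\xi+Ric\,\xi$, and $\sigma^\top=P\xi$ by (\ref{Nash:eq}). The equation $Z=0$ therefore reads
\[ -\Delta\xi-Ric\,\xi+2P\xi=\nabla_\xi X_0-\nabla_{X_0}\xi,\qquad\mbox{that is,}\qquad-\Delta_f\xi+P\xi=0. \]
As $P>0$, integration by parts gives $\xi=0$. Hence $(h,\sigma)=0$.

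\textbf{Step 4: $J_t$ is invertible for small $t>0$.} Otherwise there are positive numbers $t_j\to0$ and elements $u_j\in\ker J_{t_j}$ of unit $L^2$-norm. By elliptic estimates, a subsequence converges in $L^2$ to some $u\in\ker J_0$ of unit norm. Self-adjointness gives
\[ 0=\langle J_{t_j}u_j,u\rangle_{L^2}=t_j\langle\mathrm{pr}^\perp u_j,u\rangle_{L^2}. \]
Dividing by $t_j$ and passing to the limit, we find $\mathrm{pr}^\perp u=0$. This contradicts Step 3.
\end{proof}

\subsection{Polynomial potentials}
The next proposition allows us to add variables. Roughly speaking, a variable whose derivative enters (\ref{system:eq}) with a small weight stays near the minimum of the potential.

\begin{prop}\label{elim:prop}
Let $W(\varepsilon,x,Y)$ be a smooth function on $\R\times\R^N\times\R^r$. Let $Y_*:\R^N\to\R^r$ be a smooth map such that, for all $x$, the point $Y_*(x)$ is a critical point of $W(0,x,\cdot)$ with positive definite Hessian. If $U(x)=W(0,x,Y_*(x))$ is admissible, then so is the function
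\[ U_\varepsilon(x,y)=W(\varepsilon,x,y/\varepsilon) \]
on $\R^{N+r}$, for all sufficiently small $\varepsilon>0$.
\end{prop}

\begin{proof}
Let $\Phi^1(g,x)$ be the first component of $\Phi_U(g,x)$. After the substitution $y=\varepsilon Y$, the equation $\Phi_{U_\varepsilon}=0$ becomes $\Psi_\varepsilon=0$, where
\[ \Psi_\varepsilon(g,x,Y)=\Big(\Phi^1(g,x)-\varepsilon^2\sum_jdY^j\otimes dY^j,\ \ \cD_{g,x}x-W_x,\ \ \varepsilon^2\cD_{g,x}Y-W_Y\Big). \]
The subscripts on $W$ denote partial derivatives. We measure $(g,x)$ in $H^{s+2}$ and $Y$ in the norm
\[ \|Y\|_{H^{s+1}}+\varepsilon^2\|Y\|_{H^{s+3}}, \]
and we regard $\Psi_\varepsilon$ as a map into $H^s\times H^s\times H^{s+1}$.

Let $(\bar g,\bar x)$ be a non-degenerate zero of $\Phi_U$ with $(\bar g,\bar x')\in\cU$, and put $\bar u=(\bar g,\bar x,Y_*(\bar x))$. This triple is smooth and independent of $\varepsilon$. Since $\nabla U=W_x$ and $W_Y=0$ at $(0,x,Y_*(x))$, we have $\|\Psi_\varepsilon(\bar u)\|=O(\varepsilon)$. By (\ref{D:eq}) and the Sobolev multiplication theorem, the second derivative of $\Psi_\varepsilon$ is bounded on a ball of fixed radius about $\bar u$, uniformly in $\varepsilon\le1$. It remains to bound the inverse of $d\Psi_\varepsilon(\bar u)$.

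Write $\cD=\cD_{\bar g,\bar x}$. We evaluate the second derivatives of $W$ at $(0,\bar x,Y_*(\bar x))$ and put $A=W_{YY}>0$. We claim that, for each integer $j\ge0$ and all small $\varepsilon$,
\begin{equation}\label{uniform:eq}
\|\eta\|_{H^j}+\varepsilon^2\|\eta\|_{H^{j+2}}\le K_j\,\|(A-\varepsilon^2\cD)\eta\|_{H^j},
\end{equation}
with $K_j$ independent of $\varepsilon$. For $j=0$, pairing $(A-\varepsilon^2\cD)\eta$ with $\eta$ bounds $\|\eta\|_{L^2}$, and the elliptic estimate for $\cD$ then bounds $\varepsilon^2\|\eta\|_{H^2}$. For $j\ge1$, we apply the estimate for $j-1$ to the derivatives of $\eta$ along finitely many vector fields spanning $TB$. The commutator terms are bounded in $H^{j-1}$ by a multiple of $\|\eta\|_{H^{j-1}}+\varepsilon^2\|\eta\|_{H^{j+1}}$, which is controlled by induction. This proves (\ref{uniform:eq}). In particular, the operator $A-\varepsilon^2\cD$, which has index zero, is invertible.

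The Hessian of $U$ is $W_{xx}-W_{xY}A^{-1}W_{Yx}$. Up to an error $O(\varepsilon)$ in the operator norm, $d\Psi_\varepsilon(\bar u)$ therefore maps $(h,\sigma,\eta)$ to
\[ \Big(d\Phi_U(h,\sigma)-\big(0,\ W_{xY}(\eta+A^{-1}W_{Yx}\sigma)\big),\ \ -W_{Yx}\sigma-(A-\varepsilon^2\cD)\eta\Big). \]
We solve the last component for $\eta$ and substitute the result into the others. The operator left acting on $(h,\sigma)$ differs from $d\Phi_U$ by the term
\[ W_{xY}\big((A-\varepsilon^2\cD)^{-1}-A^{-1}\big)W_{Yx}\sigma=\varepsilon^2\,W_{xY}(A-\varepsilon^2\cD)^{-1}\cD A^{-1}W_{Yx}\sigma. \]
By (\ref{uniform:eq}) with $j=s$, this is $O(\varepsilon^2)$ as an operator from $H^{s+2}$ to $H^s$. Since $d\Phi_U$ is invertible, we can solve for $(h,\sigma)$ with uniform bounds. Then (\ref{uniform:eq}) with $j=s+1$ bounds $\eta$. Hence $d\Psi_\varepsilon(\bar u)$ has a uniformly bounded inverse.

By the contraction principle, $\Psi_\varepsilon$ has a zero at distance $O(\varepsilon)$ from $\bar u$, at which its derivative is invertible. The corresponding zero of $\Phi_{U_\varepsilon}$ is non-degenerate, because elements of the kernel of its linearization are smooth. For small $\varepsilon$ it satisfies $(g,x')\in\cU$.
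\end{proof}

\begin{prop}\label{quartic:prop}
There is an admissible polynomial of degree at most four.
\end{prop}

\begin{proof}
By Proposition~\ref{smooth:prop}, Lemma~\ref{open:lem} and the Weierstrass approximation theorem, there is an admissible polynomial on $\R^{N_0}$. Its constant term is irrelevant, so we write it as $U=\sum_{1\le|\alpha|\le e}c_\alpha x^\alpha$.

For each multi-index $\alpha$ with $1\le|\alpha|\le e$ we choose a factorization $x^\alpha=x_{i(\alpha)}x^{\alpha'}$ and introduce a variable $Y_\alpha$. We set $Y_0=1$. For $K>0$ consider
\[ W(x,Y)=\sum_\alpha c_\alpha Y_\alpha+\frac K2\sum_\alpha Z_\alpha^2,\qquad Z_\alpha=Y_\alpha-x_{i(\alpha)}Y_{\alpha'}. \]
This polynomial has degree at most four. For fixed $x$, the map $Y\mapsto Z$ is affine, with unipotent triangular linear part, and $Z=0$ corresponds to $Y_\alpha=x^\alpha$. Hence
\[ W=U(x)+\langle\ell(x),Z\rangle+\frac K2|Z|^2 \]
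for a polynomial map $\ell$ which does not depend on $K$. So $W(x,\cdot)$ has a non-degenerate minimum, which depends smoothly on $x$ and has the value $U(x)-|\ell(x)|^2/(2K)$. By Lemma~\ref{open:lem}, this function is admissible for large $K$. By Proposition~\ref{elim:prop}, $W(x,y/\varepsilon)$ is then admissible for small $\varepsilon$.
\end{proof}

\begin{prop}\label{cubic:prop}
For some $N$, there is an admissible function on $\R^N$ of the form $\kappa|x|^4+C(x)$, where $\kappa>0$ and $C$ is a homogeneous cubic polynomial.
\end{prop}

\begin{proof}
Let $U=U_1+U_2+U_3+U_4$ be an admissible polynomial, with $U_j$ homogeneous of degree $j$. We may regard $U_4$ as a quadratic form in $x\otimes x$. Since $|x\otimes x|^2=|x|^4$, for large $\kappa$ we can write
\[ U_4(x)=\tfrac\kappa2|x|^4-|q(x)|^2, \]
where the components of $q:\R^{N}\to\R^r$ are quadratic forms.

We introduce variables $y\in\R^r$ and $z\in\R$ and put $Y=y/\varepsilon$ and $t=\varepsilon z$. For each $\varepsilon>0$,
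\[ C_\varepsilon(x,y,z)=-\frac{4\kappa}{3\varepsilon}z^3-\frac{2\kappa}\varepsilon z\big(|x|^2+|y|^2\big)+t^2U_1(x)+tU_2(x)+U_3(x)+t|Y|^2-2\langle Y,q(x)\rangle \]
is a homogeneous cubic polynomial in $(x,y,z)$. We show that
\[ \widehat U_\varepsilon=\kappa\big(|x|^2+|y|^2+z^2\big)^2+C_\varepsilon \]
is admissible for small $\varepsilon$.

Substitute $z=\varepsilon^{-1}+\varepsilon Z$, so that $t=1+\varepsilon^2Z$, and abbreviate $R=|x|^2+\varepsilon^2|Y|^2$. Then
\begin{align*}
\kappa z^4-\frac{4\kappa}{3\varepsilon}z^3&=\frac\kappa{\varepsilon^4}\Big(t^4-\frac43t^3\Big)=-\frac\kappa{3\varepsilon^4}+\kappa\Big(2Z^2+\frac83\varepsilon^2Z^3+\varepsilon^4Z^4\Big),\\
2\kappa z^2R-\frac{2\kappa}\varepsilon zR&=2\kappa\,tZR.
\end{align*}
It follows that $W=\widehat U_\varepsilon+\kappa/(3\varepsilon^4)$ is a polynomial in $(\varepsilon,x,Y,Z)$, and that at $\varepsilon=0$ it equals
\[ 2\kappa Z^2+2\kappa|x|^2Z+\kappa|x|^4+U_1(x)+U_2(x)+U_3(x)+|Y|^2-2\langle Y,q(x)\rangle. \]
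As a function of $(Y,Z)$ this has a non-degenerate minimum at $Y=q(x)$, $Z=-\frac12|x|^2$. The minimal value is
\[ \tfrac\kappa2|x|^4-|q(x)|^2+U_1(x)+U_2(x)+U_3(x)=U(x). \]
By Proposition~\ref{elim:prop}, the function $(x,y,z)\mapsto\widehat U_\varepsilon(x,y,z+\varepsilon^{-1})$ is admissible for small $\varepsilon$. The vector field $X(g,x)$ does not involve the last variable. Hence a translation in this variable preserves admissibility, and $\widehat U_\varepsilon$ is admissible.
\end{proof}

\subsection{Generalized Einstein metrics with prescribed quotient}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
By Proposition~\ref{cubic:prop}, Theorem~\ref{univ:thm} and Lemma~\ref{open:lem}, there is an admissible Lie potential $U$. Let $(g,x)$ be a zero of $\Phi_U$ with $(g,x')\in\cU$. By Lemma~\ref{gradient:lem}, there is a function $f$ such that $(g,f,x)$ solves (\ref{system:eq}). Corollary~\ref{lift:cor} provides an invariant generalized Einstein structure on $B\times\SU(m)^{2k}$ with quotient $(g,f)$.

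This structure has the form (\ref{ansatz:eq}). So the submanifolds $B\times\{\mathrm{pt}\}$ are totally geodesic and isometric to $(B,g)$, and $[H]=[H_0]$ restricts to a non-zero multiple of the Cartan class on each simple factor.

Finally, $df=g(X(g,x),\cdot)$ depends continuously on $(g,x')\in\cU$ as an element of $H^{s+1}$, and it equals $df_0$ at $(g_0,x_0)$. We normalize $f$ to agree with $f_0$ at one point of each component of $B$. If $\cU$ was chosen small enough, then $(g,f)$ is $\epsilon$-close to $(g_0,f_0)$ in $C^l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp:cor}]
Lott's theorem \cite[Theorem 2]{L} concerns Riemannian submersions with compact fibres whose fibre transport preserves the weighted fibre measures up to constants. It states that a lower bound for the Bakry--\'Emery Ricci curvature of the total space is inherited by the base with the push-forward measure. The hypothesis holds for invariant data on a principal bundle, since fibre transport is equivariant and invariant measures on $G$ are unique up to scale. By (\ref{GE:eq}), the total space has Bakry--\'Emery Ricci curvature $\frac14H^2\ge0$. Together with Theorem~\ref{main:thm}, this gives
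\[ \{Ric_f>0\}\subset\overline{\mathcal Q}\subset\{Ric_f\ge0\}. \]
The set on the left is open. If $Ric_f(v,v)=0$ for some $v\ne0$, then adding to $f$ a small positive multiple of a function $\psi$ with $(\nabla d\psi)(v,v)<0$ makes $Ric_f(v,v)$ negative. So the set on the left is the interior of the set on the right.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{top:cor}]
If $Ric^{g_0}>0$, apply Theorem~\ref{main:thm} with $f_0=0$. Every closed simply connected spin five-manifold admits a weighted metric with $Ric_f>0$, by a theorem of Reiser and Tripaldi \cite{RT}.
\end{proof}

\begin{rem}
We have not assumed that $B$ is connected. Applying Theorem~\ref{main:thm} to a disjoint union, we see that any finite collection of weighted metrics with $Ric_f>0$ can be approximated using one group $G$ and one class $[H_0]$. Take $r$ pairwise non-isometric metrics on the same manifold $B$. We obtain $r$ generalized Einstein structures on $B\times G$ which have the same class $[H]$ and no two of which are equivariantly isometric.
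\end{rem}

\begin{rem}
By Lemma~\ref{open:lem}, we may perturb the constants $a$ and $b$ so that $a^2/b^2$ is rational. The restrictions of $[H]$ to the simple factors are then rational multiples of one another. After rescaling $(g_M,H)$ by a constant, $[H]$ is integral, as flux quantization requires.
\end{rem}

\section{Table}\label{table:sec}
Table~\ref{steps:tab} lists the admissible potentials constructed in the proof of Theorem~\ref{main:thm}. The parameters in each row are chosen after those in the previous rows have been fixed.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
potential & obtained by & reference\\
\hline
smooth & free isometric embedding of $(B,Ric_{f_0})$ & Proposition~\ref{smooth:prop}\\
polynomial & Weierstrass approximation & Lemma~\ref{open:lem}\\
degree at most four & one new variable for each monomial & Proposition~\ref{quartic:prop}\\
$\kappa|x|^4+C(x)$ & completing squares and homogenizing & Proposition~\ref{cubic:prop}\\
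Lie potential & $k$ copies of a graph, $k$ large & Theorem~\ref{univ:thm}\\
\hline
\end{tabular}
\caption{Admissible potentials}\label{steps:tab}
\end{table}

\begin{thebibliography}{CYCN}
\bibitem[CYCN]{CYCN} Z.~Chen, J.~Yu, H.~Chen and J.~Ni, \emph{Generalized scalar curvature and Ricci flow on compact Lie groups}, arXiv:2610.03795.
\bibitem[CSW]{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, \emph{Supergravity as generalised geometry I: type II theories}, JHEP 11 (2011), 091.
\bibitem[CFG]{CFG} V.~Cort\'es, M.~Freibert and M.~Galdeano, \emph{Generalised Einstein metrics on Lie groups}, arXiv:2407.16562.
\bibitem[CK]{CK} V.~Cort\'es and D.~Krusche, \emph{Classification of generalized Einstein metrics on 3-dimensional Lie groups}, arXiv:2206.01157.
\bibitem[D]{D} D.~DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J.\ Differential Geom.\ 18 (1983), 157--162.
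\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Math.\ 205, Springer, 2001.
\bibitem[FLS]{FLS} E.~Fusi, R.~A.~Lafuente and J.~Stanfield, \emph{Homogeneous generalized Ricci flows II}, arXiv:2608.25619.
\bibitem[G]{G} M.~Garcia-Fernandez, \emph{Ricci flow, Killing spinors, and T-duality in generalized geometry}, Adv.\ Math.\ 350 (2019), 1059--1108.
\bibitem[GSt]{GSt} M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci Flow}, University Lecture Series 76, Amer.\ Math.\ Soc., 2021.
\bibitem[GS]{GS} G.~Georgiou and K.~Sfetsos, \emph{Integrable flows between exact CFTs}, JHEP 11 (2017), 078.
\bibitem[GiS]{GiS} S.~Gindi and J.~Streets, \emph{Structure of collapsing solutions of generalized Ricci flow}, arXiv:1811.08877.
\bibitem[HO]{HO} M.~B.~Halpern and N.~A.~Obers, \emph{Graph theory, $SO(n)$ current algebra and the Virasoro master equation}, Comm.\ Math.\ Phys.\ 138 (1991), 63--105.
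\bibitem[H]{H} N.~Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q.\ J.\ Math.\ 54 (2003), 281--308.
\bibitem[LW]{LW} J.~Lauret and C.~Will, \emph{Bismut Ricci flat generalized metrics on compact homogeneous spaces (including a Corrigendum)}, arXiv:2301.02335.
\bibitem[Li]{Li} W.-Q.~Li, \emph{Positive Bakry--\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394.
\bibitem[L]{L} J.~Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment.\ Math.\ Helv.\ 78 (2003), 865--883.
\bibitem[N]{N} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann.\ of Math.\ 63 (1956), 20--63.
\bibitem[P]{P} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem[PR1]{PR1} F.~Podest\`a and A.~Raffero, \emph{Bismut Ricci flat manifolds with symmetries}, arXiv:2202.00417.
\bibitem[PR2]{PR2} F.~Podest\`a and A.~Raffero, \emph{New inhomogeneous Bismut Hermitian--Einstein threefolds with large symmetry group}, arXiv:2610.37102.
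\bibitem[RT]{RT} P.~Reiser and F.~Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv:2410.18859.
\bibitem[SV]{SV} P.~\v{S}evera and F.~Valach, \emph{Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, Comm.\ Math.\ Phys.\ 375 (2020), 307--344.
\bibitem[SY]{SY} J.-P.~Sha and D.~Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J.\ Differential Geom.\ 33 (1991), 127--137.
\bibitem[S1]{S1} J.~Streets, \emph{Classification of solitons for pluriclosed flow on complex surfaces}, Math.\ Ann.\ 375 (2019), 1555--1595.
\bibitem[S2]{S2} J.~Streets, \emph{Topology of low-dimensional generalized Ricci solitons and string backgrounds}, arXiv:2608.25829.
\bibitem[T]{T} T.~Tao, \emph{On the universality of potential well dynamics}, Dyn.\ Partial Differ.\ Equ.\ 14 (2017), 219--238.
\bibitem[W]{W} D.~Wraith, \emph{Exotic spheres with positive Ricci curvature}, J.\ Differential Geom.\ 45 (1997), 638--649.
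\end{thebibliography}

\end{document}
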